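\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\Q}{\mathfrak{Q}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Surfaces and Semiprojective C*-Algebras]{Surfaces of Arbitrary Genus and Inductive Limits of Semiprojective C*-Algebras}
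\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Semiprojective C*-algebras are the noncommutative counterparts of absolute neighborhood retracts, and Blackadar asked whether every separable C*-algebra is an inductive limit of them. In this paper, we answer this question affirmatively for the algebra of continuous functions on any compact surface, of any genus, orientable or not. The surface may moreover branch along circles, with arbitrary winding numbers. Our approximating algebras are given by explicit relations. They are assembled from noncommutative cylinders and noncommutative pairs of pants, and the main point is that semiprojectivity survives this gluing.
\end{abstract}

\maketitle

\section{Introduction}

Shape theory studies a compact metric space by writing it as an inverse limit of absolute neighborhood retracts. Its extension to C*-algebras, due to Effros and Kaminker \cite{EK} and to Blackadar \cite{Blackadar}, replaces these retracts by semiprojective C*-algebras. It is not known whether there are enough of them: Blackadar asked in 1985 whether every separable C*-algebra is an inductive limit of semiprojective C*-algebras \cite[4.4]{Blackadar}, and the question reappears in the recent problem list \cite{STW}.

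The question is already difficult for commutative algebras. The algebra $C(X)$ is semiprojective when $X$ is a finite graph \cite{Loring}, as are all one-dimensional noncommutative CW complexes \cite{ELP}. However, S{\o}rensen and Thiel \cite{ST} proved that $C(X)$ is never semiprojective when $\dim X\geq 2$. For a closed orientable surface the obstruction is visible in matrix algebras, where there are approximate representations which are far from all exact ones. The first example is Voiculescu's pair of almost commuting unitaries \cite{Voiculescu}, and we refer to \cite{ES} for the general picture.

Two results go beyond dimension one. Loring and Shulman \cite{LS} showed that the cone over any separable C*-algebra is an inductive limit of projective C*-algebras. They soften homogeneous relations to norm inequalities, which can then be restored by shrinking the generators. Thiel \cite{Thiel1,Thiel2} extended this to all algebras of trivial shape, and proved that the class of inductive limits of semiprojective C*-algebras is closed under shape domination. His work is the closest to ours, and we rely on it. It settles the question for $C(X)$ whenever $X$ is shape dominated by a one-dimensional compactum. No closed surface has this property, and the relations which describe one are destroyed by shrinking the generators.

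We prove here that $C(X)$ is an inductive limit of semiprojective C*-algebras for every compact surface $X$. More generally, $X$ may be any space obtained by gluing boundary circles of a compact surface to a finite family of disjoint circles, through arbitrary continuous maps. We do not answer Blackadar's question in general, and our method does not reach all two-dimensional complexes, since it requires the branching circles to be disjoint.

We cut $X$ into cylinders and pairs of pants, arranged along a graph. A cylinder is described by a unitary which moves the position on the graph by a bounded amount. Our relations for it are modeled on the five-diagonal unitaries of \cite{CMV} and the two-layer form of quantum walks \cite{GNVW}. The real difficulty, which cannot be avoided in negative Euler characteristic, is the pair of pants. We describe it by three unitaries whose sum has norm at most $3-\delta$. Along each adjacent cylinder the three unitaries are prescribed, and two of them cancel. We prescribe these two on a longer stretch of the cylinder than the third. This asymmetry lets us lower the norm of the sum without modifying the cylinders, so that the pants can be lifted one at a time once the cylinders have been lifted.

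We use two established lifting techniques: the passage to corona algebras \cite{OP,Loring,ELP}, and the adjustment of norms by quasicentral approximate units \cite{AP,LS}. In the latter, we replace homogeneity by an operator version of the constraint qualification of Mangasarian and Fromovitz \cite{MF}.

The next section defines the approximating algebras. We then prove that they are semiprojective. In the last section we recover the surface from them, up to homotopy, and deduce our main theorem.

\section{Approximating Algebras for Pants Complexes}

A separable C*-algebra $\B$ is \emph{semiprojective} when, for every C*-algebra $\A$ and every increasing sequence of ideals $\J_n$ whose union has closure $\J$, each *-morphism $\B\to\A/\J$ lifts to some $\A/\J_n$. One may assume $\A$ separable and, if $\B$ is unital, work in the unital category \cite{Blackadar,Loring}.

We first describe our spaces. Let $V=\{(1,\alpha,\beta)\in\T^3\}\setminus\{(1,1,1)\}$, and consider the following loops in $V$:
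\begin{equation*}
\ell^0(\zeta)=(1,\zeta,-\zeta),\qquad \ell^1(\zeta)=(1,\zeta,-1),\qquad \ell^2(\zeta)=(1,-1,\zeta).
\end{equation*}
We index coordinates by $0,1,2$. The two coordinates of $\ell^k$ whose index is not $k$ add up to zero.

The punctured torus $V$ deformation retracts onto the union of the loops $\ell^1$ and $\ell^2$. The loop $\ell^0$ crosses each of $\{\alpha=1\}$ and $\{\beta=1\}$ once, positively, so it is freely homotopic to their product. We may thus fix a pair of pants $\Pi$, parametrizations $\partial_0,\partial_1,\partial_2:\T\to\Pi$ of its boundary circles, and a homotopy equivalence $\iota:\Pi\to V$ with $\iota\circ\partial_k=\ell^k$.

\begin{definition}\label{pants-def}
Let $G$ be a finite graph, with loops and multiple edges allowed, in which each half-edge $h$ has a \emph{type} $k(h)\in\{0,1,2\}$ and a \emph{degree} $n(h)\in\Z$. The \emph{pants complex} of $G$ consists of a copy of $\Pi$ for each vertex and a cylinder $e\times\T$ for each edge $e$. The end of the cylinder at a half-edge $h$ is attached to the pants at the vertex of $h$ by $\zeta\mapsto\partial_{k(h)}(\zeta^{n(h)})$.
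\end{definition}

\begin{notation}
We fix such a graph $G$, with $m$ half-edges, and set $D=9\max\{1,\max_h|n(h)|\}$. Given an integer $N\geq 100D$, we give each edge the length $4N$. We write $h(s,t)$ for the set of points on the edge of $h$ whose distance, along this edge, from the vertex of $h$ lies in $(s,t)$. When a vertex is understood, $B(r)$ and $\overline B(r)$ are the open and closed balls of radius $r$ around it.

Let $G_\infty$ be $G$ together with an isolated point $\infty$. Given a unital *-morphism $\omega:C(G)\to\A$, we identify $f\in C(G_\infty)$ with
\begin{equation*}
\operatorname{diag}\bigl(\omega(f|_G),f(\infty)\bigr)\in M_2(\A).
\end{equation*}
The spectral projection of a Borel set $A\subseteq G_\infty$ is denoted by $[A]\in M_2(\A)^{**}$. For open sets $O,O'$, the equation $[O']Z[O]=0$ means that $gZf=0$ for all $f\in C_0(O)$ and $g\in C_0(O')$. A \emph{cutoff} is a continuous function with values in $[0,1]$.

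For an edge $e$, let $\tau_e:G_\infty\to\R/4N\Z$ map the interior of $e$ by arc length onto $(\frac12,4N+\frac12)$, and everything else to $\frac12$. For $j\in\Z/N\Z$ we set:
\begin{equation*}
\beta_{e,j}=\tau_e^{-1}(4j,4j+5),\qquad \gamma_{e,j}=\tau_e^{-1}(4j-2,4j+3).
\end{equation*}
For a half-edge $h$ and $k\in\{0,1,2\}$ we set:
\begin{equation*}
A_{h,k}=\begin{cases}h(2D,N)&\text{if }k\neq k(h),\\ h(5D,N)&\text{if }k=k(h).\end{cases}
\end{equation*}
For each vertex we set $I=B(10D)$ and $O=G_\infty\setminus\overline B(20D)$, and we fix a cutoff $\theta$ equal to $1$ on $I$ and to $0$ on $O$.
\end{notation}

\begin{definition}\label{algebra-def}
Let $0<\delta\leq\frac1{10}$ and $\kappa=3-\delta$. The C*-algebra $\B_N$ is the universal unital C*-algebra with a unital *-morphism $\omega:C(G)\to\B_N$, a unitary $U_e\in M_2(\B_N)$ for each edge $e$, and unitaries $X_0,X_1,X_2\in M_2(\B_N)$ for each vertex, subject to the following relations. For each edge $e$:
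\begin{equation}\label{T}
[\gamma_{e,i}]\,U_e\,[\beta_{e,j}]=0\quad\text{whenever }i\notin\{j,j+1\}.
\end{equation}
For each vertex, each half-edge $h$ at this vertex and each $k$:
\begin{gather}
[A_{h,k}]\,(X_k-F_{h,k})=0,\label{V1}\\
[I]X_k[O]=[O]X_k[I]=0,\label{V2}\\
\|\theta S\|\leq\kappa.\label{V3}
\end{gather}
Here $S=X_0+X_1+X_2$, and $F_{h,k}$ is the $k$-th coordinate of $\ell^{k(h)}$ evaluated at $U_e^{n(h)}$, where $e$ is the edge of $h$. Thus $F_{h,k}$ is $\pm1$ or $\pm U_e^{n(h)}$.
\end{definition}

These relations force all the generators to be local, in the following sense.

\begin{proposition}\label{local-prop}
Relation (\ref{T}) implies that $[A']U_e[A]=0$ for all Borel sets such that $\tau_e(A)$ and $\tau_e(A')$ are at distance at least $9$. In particular, if $F$ is $F_{h,k}$ or its adjoint and $D\leq s<t\leq 2N$, then:
\begin{equation}\label{prop-eq}
F\,[h(s,t)]=[h(s-D,t+D)]\,F\,[h(s,t)].
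\end{equation}
If (\ref{V1}) and (\ref{V2}) hold as well, then at each vertex:
\begin{enumerate}
\item for Borel $A\subseteq B(N-D)$, both $X_k$ and $X_k^*$ map the range of $[A]$ into the spectral subspace of the closed $30D$-neighborhood of $A$,
\item $SS^*$ commutes with $P=[\overline B(7D)]$, and is the identity on $[B(N-2D)]-P$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each of the families $(\beta_{e,j})_j$ and $(\gamma_{e,j})_j$ covers $G_\infty$, and $\tau_e$ maps $\beta_{e,j}\cup\gamma_{e,j}\cup\gamma_{e,j+1}$ into an open arc of length $9$. This proves the first claim, and hence (\ref{prop-eq}).

Let $H=[h(6D,N-D)]$. By (\ref{prop-eq}) and the adjoint of (\ref{V1}), we have $X_k^*F_{h,k}H=H$, that is, $X_kH=F_{h,k}H$. Assertion (1) follows from (\ref{V2}) for $A\cap I$, and from this identity, (\ref{V1}) and the first claim for $A\setminus I$.

Write $F=F_{h,k(h)}$. The two other summands of $S$ cancel, so $[h(5D,N)]S=[h(5D,N)]F$ and $SH=FH$. Hence $SS^*$ is the identity on $[h(7D,N-2D)]$. By Assertion (1), the range of $SS^*P$ lies in that of $[B(N-2D)]$. Assertion (2) follows.
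\end{proof}

\section{Semiprojectivity of the Approximating Algebras}

We show in this section that $\B_N$ is semiprojective when $\delta$ is small. The following lemma corrects a single orthogonality relation. We write $1_{\{1\}}(a)$ for the spectral projection of $a$ at $1$, taken in the bidual.

\begin{lemma}\label{orth-lemma}
Let $a,b$ be positive contractions in a unital C*-algebra with $\|ab\|<1$. There is a unitary $w$ such that $w-1$ lies in the ideal of $C^*(1,a,b)$ generated by $ab$, and:
\begin{equation*}
1_{\{1\}}(b)\,w\,1_{\{1\}}(a)=0.
\end{equation*}
In particular, $wR=Rw=R$ for every projection $R$ of the bidual which commutes with $a$ and $b$ and satisfies $abR=0$.
\end{lemma}

\begin{proof}
Choose cutoffs $f_n$ on $[0,1]$ with $f_n(0)=0$, $f_n(1)=1$ and $f_nf_{n+1}=f_{n+1}$. We take $f_0$ supported so close to $1$ that $\varepsilon_0=\|f_0(b)f_0(a)\|<1$. Let $t=(1-\varepsilon_0)/4$ and $w_0=1$, and define inductively:
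\begin{equation*}
a_n=w_nf_n(a)w_n^*,\quad b_n=f_n(b),\quad y_n=a_nb_n-b_na_n,\quad w_{n+1}=\exp(ty_n)w_n.
\end{equation*}
Let $\varepsilon_n=\|b_na_n\|$, so that $\|y_n\|\leq2\varepsilon_n$. With $a'=w_nf_{n+1}(a)w_n^*$, we have:
\begin{equation*}
b_{n+1}(1+ty_n)a'=(1-t)\,b_{n+1}a'+t\,(b_{n+1}a_n)(b_na').
\end{equation*}
Therefore $\varepsilon_{n+1}\leq(1-t)\varepsilon_n+t\varepsilon_n^2+2t^2\varepsilon_n^2$, and by induction $\varepsilon_{n+1}\leq(1-2t^2)\varepsilon_n$. Thus $(w_n)$ converges to a unitary $w$. It has the required properties, since $\|1_{\{1\}}(b)w_n1_{\{1\}}(a)\|\leq\varepsilon_n$ and each $y_n$ lies in the ideal generated by $ab$.
\end{proof}

Lemma (\ref{orth-lemma}) gives an exact relation on smaller sets than those on which the approximate relation holds. To make up for this loss, we first enlarge the sets in our relations, which is possible in a corona algebra.

\begin{definition}
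A \emph{blow-up} of $G$ is a graph $G'$ obtained by replacing finitely many interior points of edges by closed intervals. We pull back subsets and functions along the collapsing map $G'\to G$ without changing their names.

A unital *-morphism $\B_N\to\Q$ \emph{has margins} when $\omega$ extends to a *-morphism $C(G')\to\Q$ for some blow-up $G'$, in such a way that (\ref{T}) and (\ref{V1}) remain true for some open neighborhoods $\beta_{e,j}^+$, $\gamma_{e,j}^+$, $A_{h,k}^+$ of the closures in $G'_\infty$ of $\beta_{e,j}$, $\gamma_{e,j}$, $A_{h,k}$.
\end{definition}

We always shrink these neighborhoods so that they extend the original arcs by less than $\frac14$ at each end, as measured in $G$. We also arrange that $A_{h,i}^+=A_{h,j}^+\supseteq A_{h,k(h)}^+$, where $i,j$ are the two indices other than $k(h)$.

\begin{lemma}\label{margin-lemma}
If $\J$ is a separable C*-algebra and $\Q=M(\J)/\J$, then every unital *-morphism $\B_N\to\Q$ has margins.
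\end{lemma}

\begin{proof}
By Pedersen's theorem \cite{Pedersen}, if $x,y\in\Q$ are positive and $xy=0$, then there is a positive contraction $t\in\Q$ with $tx=x$ and $ty=0$.

Relations (\ref{T}) and (\ref{V1}) form a finite list of relations $[W']Z[W]=0$, where $W,W'$ are open sets with finitely many endpoints, all interior to edges. Such relations persist when $\omega$ is extended to a blow-up. It is therefore enough to enlarge one set beyond one of its endpoints, and to repeat. Up to taking adjoints, this set is $W$. Let $s$ be the endpoint, and let $L=(s-\varepsilon,s)\subseteq W$, for a suitable coordinate on the edge and a small $\varepsilon$. In this proof, spectral projections of subsets of $G$ are regarded as elements of $\Q^{**}$.

Let $\A\subseteq\Q$ be the separable C*-algebra generated by $\omega(C(G))$ and the entries of $Z$, and let $\mathfrak L=\{z\in\A:z[L]=0\}$. Apply Pedersen's theorem to the image $x$ of a strictly positive element of $C_0(L)$ and to $y=\sum2^{-n}z_n^*z_n$, with $(z_n)$ dense in the unit ball of $\mathfrak L$. We obtain a positive contraction $t$ with $t[L]=[L]$ and $\mathfrak Lt=0$. In particular $t=t[\overline L]$. Let $b$ be a cutoff supported in $(s-\varepsilon,s+\varepsilon)$ with $b(s)=1$. Then:
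\begin{equation*}
c:=\omega(b)\,t\,\omega(b)=\omega(b^2)[L]+t_0,\qquad\text{where }t_0=[\{s\}]\,t\,[\{s\}].
\end{equation*}

Replace $s$ by an interval $[0,1]$, with $0$ adjacent to $L$. We extend $\omega$ to the new graph, with values in $\Q^{**}$. Off $s$ we keep its spectral measure, and on $[0,1]$ we use the spectral measure of $[\{s\}]-t_0$ in the corner of $[\{s\}]$. The function equal to $b^2$ on $L$, to $u\mapsto 1-u$ on $[0,1]$ and to $0$ elsewhere is mapped to $c$. Together with $C(G)$, it separates the points of the new graph, so the extension takes its values in $\Q$.

If $z\in\mathfrak L$, then $z\omega(b)\in\mathfrak L$, so $zc=0$ and thus $z\,[L\cup[0,1)]=0$. This applies to the entries of the first column of $gZ$ for every $g\in C_0(W')$. Hence $W$ can be replaced by $W\cup[0,1)$.
\end{proof}

The next proposition is the core of the paper. It provides a deformation of the unitaries at a vertex which preserves (\ref{V1}) and (\ref{V2}), and which strictly improves (\ref{V3}) wherever that bound is attained.

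\begin{proposition}\label{descent-prop}
There is $\delta_0\in(0,\frac1{10}]$, depending only on $m$, with the following property. Let $\delta\leq\delta_0$, let $\B_N\to\Q$ have margins, and fix a vertex. Let $a=\theta SS^*\theta$. For each $k$, let $e_k$ be a cutoff on $G'_\infty$ which vanishes outside $B(6D)$ and on each $A_{h,k}$, and which equals $1$ on $B(6D)\setminus\bigcup_hA_{h,k}^+$. Then there are skew-adjoint $z_k\in M_2(\Q)$ and constants $K,c>0$ such that the element
\begin{equation}\label{dot-eq}
\dot a=2\operatorname{Re}\Bigl(\theta\sum_ke_kz_ke_kX_k\,S^*\theta\Bigr)
\end{equation}
satisfies $\dot a\leq K(\kappa^2-a)-2c$.
\end{proposition}

\begin{proof}
The constants implied by $\mathrm O(\cdot)$ in this proof depend only on $m$. We have $a\leq\kappa^2$. Let $f$ be a cutoff with $f(\kappa^2)=1$ which vanishes on $[0,\kappa^2-\delta]$, and set:
\begin{equation*}
R_k=(\kappa^{-1}X_kS^*-1)f(a),\qquad z_k=R_k-R_k^*.
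\end{equation*}
By compactness of the state space, it is enough to show that $\varphi(\dot a)<0$ for each state $\varphi$ with $\varphi(a)=\kappa^2$. Passing to the GNS representation, we must show that $\inner{\dot a\eta}{\eta}<0$ for each unit vector $\eta$ with $a\eta=\kappa^2\eta$.

Let $E$ be the spectral projection of $a$ for $[\kappa^2-\delta,\kappa^2]$. By Proposition (\ref{local-prop}), $a=SS^*P+\theta^2(1-P)$. Thus $E\leq P$ and $SS^*E=aE$. Let $T_k=(\kappa^{-1}X_kS^*-1)E$, so that $R_k=T_kf(a)$. Expanding, we find:
\begin{gather}
\sum_kT_k^*T_k=\Bigl(3-\frac{2\kappa-3}{\kappa^2}\,a\Bigr)E\leq3\delta,\label{TT-eq}\\
ET_k+T_k^*E=(\kappa^{-2}a-1)E-T_k^*T_k=\mathrm O(\delta).\label{skew-eq}
\end{gather}
If $i,j$ are the indices other than $k(h)$, then $[A_{h,i}^+](X_i+X_j)=0$, so $[A_{h,i}^+](T_i+T_j)=-2[A_{h,i}^+]E$. On $\overline B(7D)$, the function $1-e_k$ vanishes outside the union of these sets $A_{h,i}^+$. Hence:
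\begin{equation}\label{eE-eq}
(1-e_k)E=\mathrm O(\delta^{1/2}).
\end{equation}

Set $\xi=\kappa^{-1}S^*\eta$ and $\rho_k=X_k\xi-\eta=T_k\eta=R_k\eta$. Then $S\xi=\kappa\eta$, and the identity in (\ref{TT-eq}) gives:
\begin{equation}\label{rho-eq}
\sum_k\|\rho_k\|^2=2\delta.
\end{equation}
By (\ref{skew-eq}), $R_k^*\eta=-f(a)\rho_k+\mathrm O(\delta)$. Using that $e_kz_ke_k$ is skew-adjoint, and then (\ref{TT-eq}) and (\ref{eE-eq}), we get:
\begin{equation*}
\begin{split}
\operatorname{Re}\inner{e_kz_ke_kX_k\xi}{\eta}
&=\operatorname{Re}\inner{e_k\rho_k}{(R_k^*-R_k)e_k\eta}\\
&=-\inner{\rho_k}{f(a)\rho_k}-\inner{e_k\rho_k}{\rho_k}+\mathrm O(\delta^{3/2}).
\end{split}
\end{equation*}
Let $p_k=[B(6D)\setminus\bigcup_hA_{h,k}^+]$ and $\varepsilon=\max_k\|p_k\rho_k\|$. Since $p_k\leq e_k$ and $\theta\eta=\eta$, we have shown:
\begin{equation}\label{gain-eq}
\inner{\dot a\eta}{\eta}\leq-2\kappa\varepsilon^2+\mathrm O(\delta^{3/2}).
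\end{equation}

It remains to bound $\varepsilon$ from below. By Proposition (\ref{local-prop}), $\rho_k$ lies in the range of $[B(N-2D)]$, so:
\begin{equation}\label{split-eq}
\rho_k=p_k\rho_k+\sum_h[A_{h,k}^+]\rho_k.
\end{equation}
Fix a half-edge $h$. Let now $k=k(h)$, let $i,j$ be the other indices, and set:
\begin{equation*}
q=[A_{h,i}^+],\qquad d=[A_{h,k}^+],\qquad \lambda=\|qX_i\xi\|=\|qX_j\xi\|.
\end{equation*}
Since $qS=qX_k$, we have $qX_k\xi=\kappa q\eta$, and so $q\rho_k=(\kappa-1)q\eta$. With (\ref{split-eq}), this gives:
\begin{equation}\label{outer-eq}
\|(q-d)\eta\|\leq\frac{\varepsilon}{\kappa-1}.
\end{equation}
We now use that $A_{h,i}$ begins $3D$ earlier than $A_{h,k}$. By (\ref{prop-eq}), $dPF_{h,k}F_{h,i}^*=dPF_{h,k}F_{h,i}^*\,q$. Therefore $\kappa d\eta=dPF_{h,k}\xi=dPF_{h,k}F_{h,i}^*\,qX_i\xi$, and:
\begin{equation}\label{inner-eq}
\|d\eta\|\leq\frac{\lambda}{\kappa}.
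\end{equation}
Next, $qX_i=-qX_j$ implies $qX_i(X_i^*+X_j^*)=0$. Hence:
\begin{equation*}
\kappa\,qX_i\xi=qX_iS^*\eta=qX_iX_k^*\eta=qX_i\xi-qX_iX_k^*\rho_k.
\end{equation*}
For $h'\neq h$, we have $qX_iX_k^*[A_{h',k}^+]=qF_{h,i}F_{h',k}^*[A_{h',k}^+]=0$ by (\ref{prop-eq}). Thus (\ref{split-eq}) and (\ref{inner-eq}) give:
\begin{equation*}
(\kappa-1)\lambda\leq\varepsilon+\|d\rho_k\|\leq\varepsilon+\frac{\kappa-1}{\kappa}\lambda.
\end{equation*}
As $\kappa\geq2.9$, it follows that $\lambda\leq\varepsilon$, and then $\|q\eta\|\leq\varepsilon$ by (\ref{outer-eq}) and (\ref{inner-eq}). So each of $q\rho_i$, $q\rho_j$ and $q\rho_k$ has norm at most $2\varepsilon$.

By (\ref{split-eq}) and (\ref{rho-eq}), we conclude that $2\delta\leq3(1+2m)^2\varepsilon^2$. The right-hand side of (\ref{gain-eq}) is therefore negative when $\delta$ is small enough in terms of $m$.
\end{proof}

\begin{theorem}\label{sp-thm}
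If $\delta\leq\delta_0$ and $N\geq100D$, then $\B_N$ is semiprojective.
\end{theorem}

\begin{proof}
Let $\A$ be separable and unital, and let $\J$ be the closure of an increasing union of ideals $\J_n$. The algebra $\A/\J_n$ is the pullback of $\A/\J$ and $M(\J)/\J_n$ over $\Q=M(\J)/\J$. It is thus enough to lift a unital *-morphism $\B_N\to\Q$ to some $M(\J)/\J_n$.

By Lemma (\ref{margin-lemma}), this *-morphism has margins, for some blow-up $G'$. As $C(G')$ is semiprojective \cite[Proposition 16.2.1]{Loring}, we can lift $\omega:C(G')\to\Q$ for large $n$. We also lift all the unitary generators to unitaries. We shall correct the latter in finitely many steps, without changing their images in $M_2(\Q)$. Before each step we may increase $n$, so that any given expression which vanishes in $M_2(\Q)$ becomes as small as we wish.

\emph{The cylinders.} Fix an edge and omit it from the notation. Choose open sets $\beta_j\subseteq\beta_j''\subseteq\beta_j'\subseteq\beta_j^+$, each containing the closure of the previous one, and similarly for $\gamma_j$. Write $Z_j^+=\beta_{j-1}^+\cap\beta_j^+$ and $Y_j^+=\gamma_j^+\cap\gamma_{j+1}^+$, and likewise with primes. The $2N$ sets $Z_j^+,Y_j^+$ are pairwise disjoint. In the quotient, $[\gamma_i^+]U[Z_j^+]=0$ and $[Y_j^+]U[\beta_i^+]=0$ whenever $i\neq j$. We first arrange that the lift satisfies:
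\begin{align}
[\gamma_i']\,U\,[Z_j']&=0\qquad(i\neq j),\label{Z-eq}\\
[Y_j'']\,U\,[\beta_i'']&=0\qquad(i\neq j).\label{Y-eq}
\end{align}

We obtain (\ref{Z-eq}) for one $j$ at a time. Let $f$ be a cutoff equal to $1$ on $Z_j'$ and supported in $Z_j^+$. Let $g$ be a cutoff equal to $1$ on $\bigcup_{i\neq j}\gamma_i'$ and supported in $\bigcup_{i\neq j}\gamma_i^+$. Apply Lemma (\ref{orth-lemma}) to $a=UfU^*$ and $b=g$, and replace $U$ by $wU$. If $l$ is an index already treated, then $R=U[Z_l']U^*$ satisfies $aR=0$ and $R\leq[\gamma_l']$, so $bR=R$. Thus $wR=R$, and the earlier relations are preserved.

For (\ref{Y-eq}) we proceed in the same way. Now $f$ equals $1$ on $\bigcup_{i\neq j}\beta_i''$ and is supported in $\bigcup_{i\neq j}\beta_i^+$, while $g$ equals $1$ on $Y_j''$ and is supported in $Y_j'$. Each $U[Z_l']U^*$ commutes with $a$ and is annihilated by $b$, by (\ref{Z-eq}). If $l$ is an index already treated, then $R=[Y_l'']$ satisfies $Rb=0$ and $RU=RU[\beta_l'']$, so $Ra=R$. Hence $w$ fixes all these projections, and again the earlier relations are preserved.

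Choose partitions of unity $(\phi_j)$ and $(c_j)$, subordinate to $(\beta_j'')$ and $(\gamma_j'')$, with $\phi_j>0$ on $\beta_j$ and $c_j>0$ on $\gamma_j$. Let $b_j=U\phi_jU^*$, and let $\mathfrak C$ be the C*-algebra generated by the $b_j$ and $c_j$. Call $c_ib_j$ \emph{forbidden} when $i\notin\{j,j+1\}$, and let $\K$ be the ideal of $\mathfrak C$ generated by the forbidden products. It maps to zero in $M_2(\Q)$. Modulo $\K$, we have:
\begin{equation*}
c_ib_i=(b_{i-1}+b_i)c_ib_i=b_{i-1}(c_i+c_{i+1})b_i+b_ic_ib_i=b_{i-1}b_i+b_ic_ib_i.
\end{equation*}
This is self-adjoint. So, modulo $\K$, the element $c_i$ commutes with $b_i$, and hence with every $b_j$. Thus $\mathfrak C/\K$ is commutative.

By (\ref{Z-eq}), $c_ib_{j-1}b_j$ equals $b_{j-1}b_j$ for $i=j$ and vanishes otherwise. So $b_{j-1}b_j$ is central in $\mathfrak C$ and annihilates the forbidden products. By (\ref{Y-eq}), the same holds for $c_jc_{j+1}$. Consequently, the images of $(b_j)$ and of $(c_j)$ in $M(\K)$ are two partitions of the unit into projections. Their commutators and their forbidden products lie in $\K$, and we may assume that they are small.

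In $M(\K)$, let $x=\sum_{j=1}^Njb_j$, and let $b_j'$ be the spectral projection of $\sum_ic_ixc_i$ for the part of its spectrum near $j$. Then $b_j'$ commutes with each $c_i$, and $b_j'-b_j$ is a small element of $\K$. The unitary part $w$ of $\sum_jb_j'b_j$ lies in $1+\K$, so it may be regarded as a unitary of $\mathfrak C$, and $wb_jw^*=b_j'$ in $M(\K)$. If $c_ib_j$ is forbidden, then $c_iwb_jw^*\in\K$ is a projection of norm less than $1$, so it is zero. Hence $wU$ satisfies (\ref{T}). The unitaries $U_e$ will not be modified again.

\emph{The equations at a vertex.} Fix a vertex and an index $k$, and write $X=X_k$. For each half-edge $h$ at this vertex, let $g_h$ be a cutoff equal to $1$ on $A_{h,k}$ and supported in $A_{h,k}^+$. Set $g=\sum_hg_h$ and $W=\sum_hg_hF_{h,k}$. By (\ref{prop-eq}), $WW^*=g^2$. For the same reason, $1-W^*W$, like $1-g$, vanishes on the projections $[h(6D,N-D)]$ and commutes with $P_0=[\overline B(6D)]$. The product of either element with $\theta$ is thus supported in $\overline B(6D)$, and its product with $1-\theta$ is supported outside $B(N-D)$. Define:
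\begin{equation*}
X'=W+(1-g)\bigl(\theta X\theta+(1-\theta)X(1-\theta)\bigr)(1-W^*W).
\end{equation*}
This element satisfies (\ref{V1}) and (\ref{V2}). In the quotient, $W=gX$ and (\ref{V2}) holds, so the image of $X'$ is $\bigl(g+(1-g)(1-g^2)\bigr)X$. Hence, for large $n$, $X'$ is invertible and $X''=(X'X'^*)^{-1/2}X'$ is a unitary with the same image as $X$.

Let $R=\sum_h[A_{h,k}]$. Then $X'^*R=W^*R$ and $(1-W^*W)W^*R=0$, so $X'X'^*R=R$. Moreover, $X'^*P_0$ has its range in that of $[B(8D)]$, while $X'^*(1-[B(N)])$ has its range in that of $1-[B(N-2D)]$. So $X'X'^*$ commutes with $P_0$, and therefore with $[I]$ and $[O]$. Thus $X''$ satisfies (\ref{V1}) and (\ref{V2}), and we use it in place of $X$.

\emph{The inequality at a vertex.} Take $e_k,z_k,K,c$ from Proposition (\ref{descent-prop}), and fix skew-adjoint lifts of the $z_k$. With these lifts, $a=\theta SS^*\theta$ and Formula (\ref{dot-eq}) define Lipschitz functions of the triple of unitaries $(X_0,X_1,X_2)$. There is thus $r>0$ such that, for all large $n$:
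\begin{equation}\label{open-eq}
\dot a\leq K(\kappa^2-a)-c
\end{equation}
for every triple within $r$ of our current lift. The positive part $(a-\kappa^2)_+$ lies in $M_2(\J/\J_n)$, and we may assume its norm $\mu$ to be as small as we wish. If $\mu=0$, we are done.

Otherwise let $t=\mu/c$, which we may assume is at most $1/K$. Let $u$ run through a quasicentral approximate unit of $M_2(\J/\J_n)$, and replace each $X_k$ by $\exp(t\,e_kuz_kue_k)X_k$. This does not change the image of $X_k$, and it preserves (\ref{V1}) and (\ref{V2}) by the choice of $e_k$. The new value of $a-\kappa^2$ is:
\begin{equation*}
(1-u^2)^{1/2}(a-\kappa^2)(1-u^2)^{1/2}+u(a-\kappa^2+t\dot a)u,
\end{equation*}
up to an error of norm at most $Ct^2+o(1)$. Here $C$ depends only on a bound for the $\|z_k\|$, and $o(1)$ refers to the limit along the approximate unit. The positive part of the first term tends to zero. By (\ref{open-eq}):
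\begin{equation*}
a-\kappa^2+t\dot a\leq(1-tK)(a-\kappa^2)-tc\leq0.
\end{equation*}
So, if $\mu$ is small enough, a suitable $u$ at least halves $\mu$, while moving the triple by at most a constant multiple of $\mu$. We iterate, with $n$ fixed. If the initial $\mu$ is small enough, all the triples stay within $r$ of the first, and they converge to a lift satisfying (\ref{V1}), (\ref{V2}) and (\ref{V3}).

Corrections at different vertices involve different generators, so the proof is complete.
\end{proof}

\section{Surfaces as Limits of Semiprojective Algebras}

We now let $N$ tend to infinity. Let $X$ be the pants complex of $G$. Since $\iota(\Pi)$ is a compact subset of $V$, we can fix $\delta\leq\delta_0$ so that $|1+\alpha+\beta|\leq\kappa$ on $\iota(\Pi)$.

Nothing in Definition (\ref{algebra-def}) asks the unitaries at a vertex to commute, even approximately. The norm inequality is however enough to produce commuting unitaries from them. Let $\Gamma=\{(\alpha,\beta)\in\T^2:\alpha=1\text{ or }\beta=1\}$ and $L=\{\zeta\in\T:|\zeta-1|<\delta/8\}$. Let $\psi:\T\to\T$ be a map of degree one which equals $1$ outside $L$. The map
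\begin{equation*}
r(1,\alpha,\beta)=(\psi(\alpha),\psi(\beta))
\end{equation*}
sends the complement of $\{1\}\times L\times L$ in $V$ to $\Gamma$. This complement contains $\iota(\Pi)$, and it deformation retracts onto the union of $\ell^1$ and $\ell^2$, which $r$ maps with degree one onto the two circles of $\Gamma$. So $r\circ\iota:\Pi\to\Gamma$ is a homotopy equivalence.

\begin{lemma}\label{wedge-lemma}
Let $\mathfrak U$ be the universal C*-algebra generated by unitaries $\alpha,\beta$ with $\|1+\alpha+\beta\|\leq\kappa$. There is a unital *-morphism $C(\Gamma)\to\mathfrak U$ which, in every commutative quotient of $\mathfrak U$, maps the coordinate functions to $\psi(\alpha)$ and $\psi(\beta)$.
\end{lemma}

\begin{proof}
Let $f$ be a cutoff on $\T$ equal to $1$ on $L$ and supported within $\delta/4$ of $1$. Let $a=f(\alpha)$ and $b=f(\beta)$. If $\|ab\|=1$, then some representation has a unit vector $\xi$ with $a\xi=b\xi=\xi$. Then $\|(1+\alpha+\beta)\xi\|\geq3-\delta/2$, which is impossible. Similarly, $ab=0$ in every commutative quotient.

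Let $w$ be given by Lemma (\ref{orth-lemma}), and set $\alpha'=w\psi(\alpha)w^*$ and $\beta'=\psi(\beta)$. Both products of $\alpha'-1$ and $\beta'-1$ vanish. Thus $\alpha'$ and $\beta'$ commute, and their joint spectrum lies in $\Gamma$. In a commutative quotient, $w=1$.
\end{proof}

\begin{theorem}\label{factor-thm}
There are unital *-morphisms $\pi_N:\B_N\to C(X)$ and
\begin{equation*}
\Psi:C(X)\longrightarrow\B_\infty:=\prod_N\B_N\Big/\bigoplus_N\B_N,
\end{equation*}
and an endomorphism $\vartheta$ of $C(X)$ homotopic to the identity, with the following property. The map $\pi_\infty:\B_\infty\to\prod C(X)/\bigoplus C(X)$ induced by $(\pi_N)$ sends $\Psi(f)$ to the class of the constant sequence $\vartheta(f)$, for all $f\in C(X)$.
\end{theorem}

\begin{proof}
We identify the metric graphs for different $N$ by rescaling each edge to length $1$. For a continuous function $x$ from $X$ to the closed unit disc, consider the unitary:
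\begin{equation*}
\widehat x=\begin{pmatrix}x&\sqrt{1-|x|^2}\\ \sqrt{1-|x|^2}&-\overline x\end{pmatrix},
\end{equation*}
which is diagonal wherever $|x|=1$. Let $\pi_N\circ\omega$ be induced by the projection $X\to G$ which collapses each pair of pants to its vertex. Let $\pi_N(U_e)=\widehat{\zeta_e}$, where $\zeta_e$ is a disc-valued extension of the circle coordinate on the cylinder of $e$. Such an extension can be chosen to agree with this coordinate on any compact part of the open cylinder; the ends require more care, since the attaching maps need not be injective.

To deal with the ends, we lengthen each cylinder by a collar at both ends, which does not change the homeomorphism type of $X$, and we let the projection $X\to G$ collapse these collars to the vertices as well. The circle coordinate is then a continuous function on the closure of the preimage of the open edge, and $\zeta_e$ is a Tietze extension of it. The unitary $\widehat{\zeta_e}$ commutes with all functions of $\tau_e$, so it satisfies (\ref{T}).

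At a vertex, define $(x_0,x_1,x_2)$ on the preimage of the closed ball of radius $\frac38$. It equals $\iota$ on the pants, and $\ell^{k(h)}(\zeta^{n(h)})$ on the part of the cylinder, collar included, which belongs to $h$. Extend each $x_k$ to a disc-valued function on $X$, and let $\pi_N(X_k)=\widehat{x_k}$. Relations (\ref{V1}) and (\ref{V2}) hold because $\widehat{x_k}$ is diagonal over this ball, and (\ref{V3}) holds by our choice of $\delta$. This defines $\pi_N$, and the images of the generators do not depend on $N$.

We use the same letters for the generators of the $\B_N$ and for the classes of their sequences over $\B_\infty$. Let $f\in C(G)$ have compact support in the interior of $e$. We claim that $f$ commutes with $U_e$. Indeed, cut the circle $\R/4N\Z$ into arcs of lengths between $9$ and $18$. By Proposition (\ref{local-prop}), the $N$-th term of $U_e$ connects only equal or adjacent arcs, and the oscillation of $f$ on two adjacent arcs tends to $0$. In the same way, Assertion (1) of that proposition shows that $X_k$ commutes with every $f$ supported in the ball of radius $\frac15$ around its vertex. In both cases $fU_e$, or $fX_k$, has only its upper left entry nonzero. Applying the claim to the multiples of $f$, we see that this entry lies in the commutant $\E$ of $\omega(C(G))$ in $\B_\infty$.

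For a closed set $K\subseteq G$, let $\E_K$ be the quotient of $\E$ by the ideal generated by $C_0(G\setminus K)$. Let $K_v$ be the closed ball of radius $\frac18$ around a vertex $v$, and let $K_e$ be the segment $[\frac18,\frac78]$ of an edge $e$. Taking $f=1$ on $K_e$, we obtain a unitary $u_e\in\E_{K_e}$, and thus a *-morphism $C(K_e\times\T)\to\E_{K_e}$. Likewise, the $X_k$ at $v$ give unitaries $v_0,v_1,v_2\in\E_{K_v}$. Their sum has norm at most $\kappa$, by (\ref{V3}) and Assertion (2) of Proposition (\ref{local-prop}). Lemma (\ref{wedge-lemma}), applied to $v_0^*v_1$ and $v_0^*v_2$, gives a *-morphism $C(\Gamma)\to\E_{K_v}$.

Let $s$ be the point of $K_v\cap K_e$ on a half-edge $h$. By (\ref{V1}), we have $(v_0,v_1,v_2)=\ell^{k(h)}(u_e^{n(h)})$ in $\E_{\{s\}}$, and these unitaries commute. Let $Y$ consist of a copy of $\Gamma$ for each vertex, with the cylinders $K_e\times\T$ attached by the maps $\zeta\mapsto r(\ell^{k(h)}(\zeta^{n(h)}))$. By a partition of unity, $\E$ is the pullback of the algebras $\E_{K_v}$ and $\E_{K_e}$ over the algebras $\E_{\{s\}}$. Our *-morphisms therefore combine into a unital *-morphism $\Phi:C(Y)\to\E$.

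The construction of $\Phi$ is natural in the generators, and $\pi_\infty$ maps the generators to constant sequences. So $\pi_\infty\circ\Phi$ is the constant sequence $\varrho^*$, where $\varrho:X\to Y$ is the identity on each $K_e\times\T$ and equals $r\circ(x_0,x_1,x_2)$ over $K_v$. The preimage of $K_v$ deformation retracts onto $\Pi$, and $r\circ\iota$ is a homotopy equivalence. By the gluing theorem for adjunction spaces, $\varrho$ is a homotopy equivalence. If $\sigma$ is a homotopy inverse, then $\Psi=\Phi\circ\sigma^*$ and $\vartheta=(\sigma\circ\varrho)^*$ have the required properties.
\end{proof}

We need three results from shape theory. A *-morphism $\gamma:\A\to\A'$ is \emph{semiprojective} when, in the definition of semiprojectivity for $\A'$, the lift exists after composition with $\gamma$. A \emph{shape system} for a separable C*-algebra $\A$ is an inductive sequence $(\A_k,\gamma_k)$ with limit $\A$ and semiprojective connecting maps. Shape systems always exist \cite[Theorem 4.3]{Blackadar}. We write $\gamma_{l,k}$ and $\gamma_{\infty,k}$ for the composite maps, and $\simeq$ for homotopy.
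\begin{enumerate}
\item[(a)] Let $\gamma:\A\to\A'$ be semiprojective and $\mathfrak C=\varinjlim\mathfrak C_l$. The composite of $\gamma$ with any *-morphism $\A'\to\mathfrak C$ factors, up to homotopy, through some $\mathfrak C_l$. If two *-morphisms $\A'\to\mathfrak C_l$ become homotopic in $\mathfrak C$, then their composites with $\gamma$ become homotopic at a finite stage \cite[3.2]{EK}, \cite[Theorems 3.1 and 3.3]{Blackadar}.
\item[(b)] A separable C*-algebra which is shape dominated by an inductive limit of semiprojective C*-algebras is itself such a limit \cite[Theorem 4.4]{Thiel2}. Homotopy domination implies shape domination. So does the existence of shape systems $(\A_k,\gamma_k)$ and $(\A_i')$ of the dominated and dominating algebras, and of indices $k_1<k_2<\cdots$, such that $\gamma_{k_{i+1},k_i}$ factors through $\A_i'$ up to homotopy, the connecting maps of $(\A_i')$ being the resulting composites through $\A_{k_{i+1}}$.
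\item[(c)] The class of inductive limits of semiprojective C*-algebras is closed under sequential inductive limits \cite[Section 3]{Thiel1}.
\end{enumerate}

\begin{definition}
A \emph{multibranched surface} is a space obtained from a compact surface $\Sigma$ and a finite disjoint union $\Lambda$ of circles by gluing some of the boundary circles of $\Sigma$ to $\Lambda$ through continuous maps. The surface need not be connected or orientable, and $\Lambda$ may be empty.
\end{definition}

We can now state and prove our main theorem.

\begin{theorem}
Each of the following C*-algebras is the inductive limit of a sequence of semiprojective C*-algebras:
\begin{enumerate}
\item $C(X)$, for every pants complex $X$,
\item $C(X)$, for every multibranched surface $X$, and in particular for every closed surface,
\item every sequential inductive limit of finite direct sums of algebras $M_n(C(X))$ over multibranched surfaces $X$.
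\end{enumerate}
\end{theorem}

\begin{proof}
Let $X$ be a pants complex, let $(\A_k,\gamma_k)$ be a shape system for $C(X)$, and fix $k$. We use the maps of Theorem (\ref{factor-thm}). The algebra $\B_\infty$ is the inductive limit of the quotients $\prod_{N\geq n}\B_N$. So, for large $n$, the *-morphism $\Psi\circ\gamma_{\infty,k+2}$ lifts to a family of *-morphisms $\psi_N:\A_{k+2}\to\B_N$, with $N\geq n$. The two *-morphisms $(\pi_N\circ\psi_N)_N$ and $(\vartheta\circ\gamma_{\infty,k+2})_N$ into $\prod_{N\geq n}C(X)$ agree in the limit $n\to\infty$. By (a), for some large $N$, the map $\lambda=\psi_N\circ\gamma_{k+1}$ satisfies:
\begin{equation*}
\pi_N\circ\lambda\simeq\vartheta\circ\gamma_{\infty,k+1}\simeq\gamma_{\infty,k+1}.
\end{equation*}
By Theorem (\ref{sp-thm}) and (a), there are $l>k$ and $\nu:\B_N\to\A_l$ with $\gamma_{\infty,l}\circ\nu\simeq\pi_N$. By (a) again, after increasing $l$, we have $\nu\circ\lambda\circ\gamma_k\simeq\gamma_{l,k}$.

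Repeating this argument, we obtain indices $k_1<k_2<\cdots$ and *-morphisms
\begin{equation*}
\A_{k_i}\xrightarrow{\ \lambda_i\ }\B_{N_i}\xrightarrow{\ \nu_i\ }\A_{k_{i+1}}\qquad\text{with}\qquad\nu_i\circ\lambda_i\simeq\gamma_{k_{i+1},k_i}.
\end{equation*}
The sequence $(\B_{N_i},\lambda_{i+1}\circ\nu_i)$ consists of semiprojective C*-algebras, so it is a shape system for its limit. Assertion (1) follows from (b).

Let now $X$ be a multibranched surface. Cut $\Sigma$ along disjoint circles into pairs of pants, annuli, M\"obius bands and discs. Annuli and M\"obius bands deformation retract to circles, and every self-map of the circle is homotopic to a power map. Thus $X$ is homotopy equivalent to a space $X_0$ obtained by attaching cylinders to a disjoint union of pairs of pants, circles and points. Each end of a cylinder is attached to one of these points, or by a power map to one of these circles or to a boundary circle of a pair of pants.

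Enlarge each of the circles to a pair of pants in which it is $\partial_0(\T)$, and each of the points to a pair of pants in which it is $\partial_0(1)$. The result is a pants complex $X_1$. Since $\Pi$ retracts onto $\partial_0(\T)$ and onto $\partial_0(1)$, the space $X_1$ retracts onto $X_0$. So $C(X)$ is homotopy dominated by $C(X_1)$, and Assertion (2) follows from Assertion (1) and (b).

Finally, finite direct sums of semiprojective C*-algebras, and matrix algebras over them, are semiprojective \cite{Loring}. Assertion (3) therefore follows from Assertion (2) and (c).
\end{proof}

In particular, Blackadar's question has a positive answer for $C(X)$ whenever the compact metric space $X$ is an inverse limit of a sequence of multibranched surfaces. The first case which we leave open is that of a finite two-dimensional complex whose branching locus has vertices.

\end{document}
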